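# Leading coefficients of twisted Kuperberg invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** López Neumann twisted the involutory Kuperberg invariant of a sutured 3-manifold by a representation of its fundamental group, and showed that exterior algebras give Reidemeister torsion. We compute the leading coefficient of this invariant on fibered knots for graded involutory Hopf superalgebras $H$. Under mild hypotheses it is a Hennings invariant of the Drinfeld double of a Hopf algebra $L$ canonically attached to $H$, and $L$ need not be involutory. An explicit $H$ of dimension $4N^2$ gives the $SO(3)$ Witten–Reshetikhin–Turaev invariant of every rational homology sphere. The Borel parts of the small quantum groups of types $A$, $C$, $D$ all occur in $L$. If $H$ may be infinite dimensional, every finite dimensional pivotal Hopf algebra occurs.

## 1. Introduction

Kuperberg's invariant of 3-manifolds has two versions. The first [Ku1] requires an involutory Hopf algebra, meaning $S^2=\mathrm{id}$, and is read directly from a Heegaard diagram. The second [Ku2] accepts any finite dimensional Hopf algebra but needs a framing. It is the second version that has been related to quantum groups, and so to the Witten–Reshetikhin–Turaev (WRT) invariants [CC, CKS].

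López Neumann [LN] extended the first version to sutured manifolds with a representation of the fundamental group, and identified the invariant of an exterior algebra with twisted Reidemeister torsion. He expected involutory Hopf superalgebras to give little else in characteristic zero [LN, §4.5]. We show that their invariants contain the non-involutory quantum invariants as leading coefficients.

### Background

We work over $\mathbb C$ and write $\doteq$ for equality up to a root of unity. Let $H$ be a finite dimensional involutory Hopf superalgebra with two-sided cointegral and integral. By [LN, Theorem 1], a balanced sutured manifold $(M,\gamma)$ with a homomorphism $\rho:\pi_1(M)\to\mathrm{Aut}(H)$, a $\mathrm{Spin}^c$ structure and a homology orientation has an invariant $I_H^\rho(M,\gamma,\mathfrak s,\omega)$.

Suppose that $H$ is $\mathbb Z$-graded, with top component $H_m$, and let $\phi$ be a graded automorphism. Let $K$ be a fibered knot of genus $g$ in a closed oriented 3-manifold $Y$, and give its complement two meridional sutures. Take for $\rho$ the fibration class $\pi_1(Y\setminus K)\to\mathbb Z$ followed by $1\mapsto s^{\deg}\phi$. This gives a Laurent polynomial $I_H^\phi(K;s)$, the twisted Kuperberg polynomial. In the normalization of Proposition 3.2 its degree is at most $2gm$. We write $\mathrm{top}_H^\phi(K)$ for the coefficient of $s^{2gm}$.

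A ribbon Drinfeld double $D$, with pivot $\mathbf g$, has a Hennings invariant $\mathrm{Hen}_D(Y)$ [He]. The Hennings invariant of the pair $(Y,K)$ is equivalent to a functional $W_K\in D^*$ with $W_K(1)=\mathrm{Hen}_D(Y)$. For quantum groups, the colored invariants of $K$ are values of $W_K$ on group-likes.

Let $e(K)\in H^2(Y)$ be the Euler class of the plane field of the open book. For a one dimensional $D$-module $E$, we obtain $W_K^E$ by adding an $E$-colored link dual to $e(K)$; see §4.1. If $e(K)$ is divisible by the order of $E$, then $W_K^E\doteq W_K$. Every $Y$ contains a fibered knot with $e(K)=0$, because every plane field is homotopic to the plane field of an open book with connected binding [Et].

### Main results

**Theorem 1.** *Let $H$ be as above and put*
$$L=\{a\in H_0\mid \Delta(a)\in H_{\ge0}\otimes H\}.$$

*(a) The product of $H$ and the bidegree $(0,0)$ part of its coproduct make $L$ a Hopf superalgebra, and $\dim L=\dim H_m$.*

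*(b) Suppose that $L$ is purely even and that its double $D$ is ribbon. There are a one dimensional $D$-module $E$ and a character $r$ of the group of graded automorphisms of $H$ with the following property. For every fibered knot $K\subset Y$ of genus $g$ there is a root of unity $\xi$ such that*
$$\mathrm{top}_H^\phi(K)=\xi\; r(\phi)^g\; W_K^E(\mathbf g^{-1}k)$$
*whenever $\phi$ acts on $L$ as conjugation by a group-like $k\in D$. In particular, if $\phi|_L=S_L^2$ and $e(K)=0$, then $\mathrm{top}^\phi_H(K)\doteq r(\phi)^g\,\mathrm{Hen}_D(Y)$.*

We call $L$ the *leading Hopf algebra* of $H$. For a purely even $L$ of odd dimension the ribbon hypothesis is automatic. For an exterior algebra $L=\mathbb C$, and the theorem reduces to the monicity of the Alexander polynomial of a fibered knot. So fiberedness cannot be dropped.

The theorem is useful because $L$ need not be involutory. Let $q$ be a root of unity of odd order $N\ge3$. Let $H_N$ be generated by an even group-like $\ell$ and odd elements $x,y$, with $z=xy+yx$ and
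$$\ell^N=1,\qquad \ell x=x\ell,\qquad \ell y=qy\ell,\qquad x^2=y^2=z^N=0,$$
$$\Delta x=x\otimes1+\ell\otimes x,\qquad \Delta y=y\otimes 1+1\otimes y .$$
Put $\deg y=1$, $\deg x=-1$ and $\deg\ell=0$. Let $\phi_t$ fix $\ell$ and $y$ and multiply $x$ by $t$, and set $P_K(t)=\mathrm{top}^{\phi_t}_{H_N}(K)$. Write $h(Y)=|H_1(Y)|$ if this is finite, and $h(Y)=0$ otherwise.

**Theorem 2.** *$H_N$ is an involutory Hopf superalgebra of dimension $4N^2$ with two-sided cointegral and integral. Its leading Hopf algebra is the Taft algebra.*

*(a) If $K\subset Y$ is fibered and $N$ divides $e(K)$, then*
$$P_K(q^{-1})\doteq |H^1(Y;\mathbb Z/N)|^{1/2}\,h(Y)\,\mathrm{WRT}^{SO(3)}_q(Y).$$

*(b) If $K\subset S^3$ is fibered of genus $g$, its normalized colored Jones polynomials satisfy*
$$J_n(K;q)=q^{(1-n)g}\,P_K(q^{-n})/P_K(q^{-1}).$$

It is natural to ask which Hopf algebras occur as $L$. On fibered knots, $I_H^\phi$ extends as a series in $s^{-1}$ to all involutory $H$ that are bounded above and have finite dimensional components (Definition 3.3). In that generality every pivotal Hopf algebra occurs. Recall that $L$ is *pivotal* if $S^2$ is conjugation by a group-like of $L$.

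**Theorem 3.** *(a) Let $\mathfrak g$ be $\mathfrak{sl}_n$ with $n$ prime to $N$, or $\mathfrak{sp}_{2n}$, or $\mathfrak{so}_{2n}$. There is a finite dimensional $H$, satisfying all hypotheses of Theorem 1, whose leading Hopf algebra is the Borel part $u_q(\mathfrak b)$ tensored with an abelian group algebra.*

*(b) Every finite dimensional pivotal Hopf algebra $L$ is the leading Hopf algebra of an involutory $H=\bigoplus_{i\le1}H_i$ with finite dimensional components. If $D(L)$ is ribbon, Theorem 1(b) holds for $H$.*

*In both cases, conjugation by any group-like of $D(L)$ is induced by a graded automorphism of $H$.*

Part (b) covers the Borel parts of all Lie types.

Several earlier works are close to ours. For knots in $S^3$, [LN2] identifies $I_H^\rho$ with an invariant of a twisted double of $H$ itself. Top coefficients of the ADO and Links–Gould invariants are studied in [LV1, LV2, ALV], through Hopf invariants and Murasugi sums. The Nichols algebra underlying $H_N$ is the rank two algebra of [GK], which belongs to $\mathfrak{sl}(2|1)$ with two odd simple roots; see also [Li]. The mapping class group action of Section 3 is the involutory case of a construction of Meusburger and Voß [MV]. The definition of $L$ imitates slope subalgebras [Ne], and the twist in §5.3 is the odd reflection twist of [KT].

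### Future directions

We do not know whether $H$ can be taken finite dimensional when $L$ is a Borel part of type $B$, $E$, $F$ or $G$. We also do not treat non-fibered knots, or leading Hopf superalgebras with an odd part.

### Structure of the paper

Section 2 constructs $L$. Section 3 writes $I_H^\phi(K;s)$ as a trace of the monodromy. Section 4 compares the top part of this trace with Lyubashenko's representation and proves Theorem 1. Section 5 proves Theorems 2 and 3.

Heegaard diagrams and tangle diagrams each involve orientation conventions. Changing them replaces $(Y,K)$ by $(\pm Y,\pm K)$ in all statements at once. We fix them compatibly, as explained in §4.1.

## 2. Hopf superalgebras

### 2.1. Notation

We use Sweedler notation and suppress Koszul signs. From now on, *graded* means $H=\bigoplus_{i\le m}H_i$ with each $H_i$ finite dimensional and $V:=H_m\neq0$. The degree need not determine the parity.

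A Yetter–Drinfeld module is a left module and left comodule such that
$$(h_{(1)}z)_{(-1)}h_{(2)}\otimes(h_{(1)}z)_{(0)}=h_{(1)}z_{(-1)}\otimes h_{(2)}z_{(0)}.\tag{1}$$
The braiding is $c(z\otimes z')=z_{(-1)}z'\otimes z_{(0)}$. If $S^2=\mathrm{id}$, then $\theta(z)=z_{(-1)}z_{(0)}$ is a twist: $\theta_{Z\otimes Z'}=c^2\circ(\theta_Z\otimes\theta_{Z'})$.

### 2.2. Drinfeld doubles

The following facts are in [Ra, KR]. Let $L$ be a finite dimensional Hopf algebra with basis $e_i$ and dual basis $e^i$. Its Yetter–Drinfeld modules are the modules over $D=L^\vee L$, where $f\in L^\vee=(L^*)^{op}$ acts by $f(z_{(-1)})z_{(0)}$. Put
$$R=\sum e^i\otimes e_i,\qquad Q=R_{21}R,\qquad u=\sum S(e_i)e^i .$$

The group-likes of $D$ are the commuting products $\beta\ell$ of a character and a group-like of $L$, and $\beta h\beta^{-1}=\beta(h_{(1)})h_{(2)}\beta^{-1}(h_{(3)})$. The central ones are the elements $z_E=(E\otimes\mathrm{id})(Q)$, for $E$ a one dimensional module.

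Let $\Lambda\in L$ be a left cointegral, with $\Lambda h=\alpha(h)\Lambda$. The character $\alpha$ commutes with all characters. There is a group-like $\ell_0$ such that
$$\begin{aligned}S(h)\Lambda_{(1)}\otimes\Lambda_{(2)}&=\Lambda_{(1)}\otimes h\Lambda_{(2)},\\ \Lambda_{(1)}\otimes\Lambda_{(2)}h&=\alpha(h_{(2)})\,\Lambda_{(1)}S^{-1}(h_{(1)})\otimes\Lambda_{(2)},\\ S(\Lambda_{(2)})\otimes\Lambda_{(1)}&=\ell_0S^{-1}(\Lambda_{(1)})\otimes\Lambda_{(2)}.\end{aligned}\tag{2}$$

Suppose that $D$ has a ribbon element $v$. Then $\Delta(v^{-1})=Q(v^{-1}\otimes v^{-1})$, and the pivot $\mathbf g=uv^{-1}$ satisfies $\mathbf g^2=\ell_0\alpha^{-1}$.

Let $\lambda_L$ be the left integral of $L$ with $\lambda_L(S\Lambda)=1$. Then $\lambda(fh)=f(\Lambda)\lambda_L(h)$ is a left integral of $D$. Put $\mathrm{ev}(fh)=f(h)$. We claim that
$$\lambda(x\,\mathbf g^{-1}v)=\mathrm{ev}(x).\tag{3}$$
Indeed, $\mathbf g^{-1}v=S(u)=\sum e^iS(e_i)$ and $hS(u)=S(u)S^2(h)$. So by (2),
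$$\lambda(fhS(u))=\lambda_LS\big(S(h)\Lambda_{(1)}\big)f(\Lambda_{(2)})=\lambda_LS(\Lambda_{(1)})f(h\Lambda_{(2)})=f(h).$$
In particular $\lambda(v)\doteq1$. Evaluating $\lambda$ on $v^{-1}=\sum e^iS^{-2}(e_i)\mathbf g^{-1}$ gives $\lambda(v^{-1})\doteq\lambda_L(\Lambda)\doteq1$; see also [CK].

### 2.3. The leading Hopf algebra

Let $H$ be graded and put $P=\{a\mid\Delta a\in H_{\ge0}\otimes H\}$. This is a graded subalgebra of $H_{\ge0}$, and coassociativity gives $\Delta P\subset P\otimes H$. We have $P_0=L$. Also $V\subset P$, since $m$ is the top degree.

Let $\Delta_L$ be the bidegree $(0,0)$ part of $\Delta$ on $L$, and let $\delta$ be its bidegree $(0,m)$ part on $V$. Coassociativity gives $\Delta_L(L)\subset L\otimes L$ and $\delta(V)\subset L\otimes V$. All first tensor factors of elements of $\Delta P$ have degree $\geq0$. Hence $L$ is a bialgebra, $\delta$ is a coaction, and
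$$\delta(avb)=\Delta_L(a)\,\delta(v)\,\Delta_L(b)\qquad(a,b\in L,\ v\in V).$$

**Definition 2.1.** $H$ is *admissible* if $L$ has an antipode and $\{v\in V\mid \delta v=1\otimes v\}$ is a line $\mathbb CX$.

In this case $V=LX$ is free of rank one, by the fundamental theorem of Hopf modules.

**Lemma 2.2.** *Every finite dimensional graded $H$ is admissible.*

*Proof.* Coideal subalgebras of finite dimensional Hopf algebras are Frobenius [Sk, Theorem 6.1]. Apply this to the bosonizations $P\rtimes\mathbb Z/2\subset H\rtimes\mathbb Z/2$. It follows that $P$ is self-injective, and that the space of left cointegrals of $P$ has dimension at most one.

By self-injectivity there is a left $P$-linear projection $\pi:H\to P$. Taking a homogeneous component, we may assume that it preserves degrees. For $a\in L$ we have $a_{(1)}\pi(Sa_{(2)})=\epsilon(a)$. Terms with $\deg a_{(1)}>0$ vanish, because $P$ has no negative degrees. So $\pi S$ is a right convolution inverse of $\mathrm{id}_L$. As $L$ is finite dimensional, it is an antipode.

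Now $V\cong L\otimes V^{co}$, where $V^{co}\ne0$ is the space of coinvariants. If $\Lambda$ is a left cointegral of $L$, then $\Lambda V^{co}$ consists of left cointegrals of $P$, since $P_{>0}V=0$. Hence $\dim V^{co}=1$. ∎

This proves Theorem 1(a). In the next lemma, $S$ and Sweedler notation on elements of $L$ refer to $L$. Let $\bar\delta(v)$ be $S_H(v_{(2)})\otimes v_{(1)}$, summed over the bidegree $(m,0)$ part of $\Delta v$.

**Lemma 2.3.** *Let $H$ be admissible and involutory, with $L$ purely even. There are a character $\chi$ and a group-like $p$ of $L$ such that, for $a\in L$ and $v\in V$:*

1. *$Xa=\sigma(a)X$, where $\sigma(a)=a_{(1)}\chi(a_{(2)})$;*
2. *$vS_H(a)=vS(a)$ and $S_H(a)v=S^{-1}(a)v$;*
3. *$\bar\delta(aX)=pS(a_{(2)})\otimes a_{(1)}X$;*
4. *the antipode of $D$ squares to conjugation by $\kappa=\chi p^{-1}$.*

*Proof.* (1) The equation $Xa=\sigma(a)X$ defines an algebra map $\sigma$. Applying $\delta$ gives $\Delta_L\sigma=(\mathrm{id}\otimes\sigma)\Delta_L$. Take $\chi=\epsilon\sigma$.

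(2) In $H$ we have $v\,a_{(1)}S_H(a_{(2)})=\epsilon(a)v=S_H(a_{(2)})a_{(1)}v$. The second equality uses $S_H^2=\mathrm{id}$. Terms with $\deg a_{(1)}>0$ vanish, so both identities hold with $\Delta_L$ in place of $\Delta$. Now use the uniqueness of convolution inverses.

(3) By coassociativity, the first factors of the bidegree $(m,0)$ part of $\Delta X$ are coinvariant, so they are multiples of $X$. Hence $\delta(S_HX)=p\otimes S_HX$ for a group-like $p\in L$. It follows that $S_HX=c\,pX$ for a scalar $c$, and
$$S_H(aX)=c\,pXS(a)=c\,p\,\sigma S(a)X .$$
The claim follows from $\bar\delta=(\mathrm{id}\otimes S_H)\delta S_H$.

(4) Applying the last display twice gives $(\sigma S)^2(a)=p^{-1}ap$. On the other hand, $(\sigma S)^2(a)=\chi^{-1}(a_{(1)})S^2(a_{(2)})\chi(a_{(3)})$. So $S^2=\mathrm{Ad}\,\kappa$ on $L$. Both automorphisms preserve $R$, so they also agree on $L^\vee$. ∎

If $\dim L$ is odd, then $L$ and $L^*$ have an odd number of group-likes, and $S^2$ has odd order by (4). So $D$ is ribbon [KR].

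**Lemma 2.4.** *Let $H$ be admissible, and let $Z$ be a graded Yetter–Drinfeld $H$-module that is bounded above. Its top component is a Yetter–Drinfeld $L$-module. The braiding of two such modules restricts to the braiding of their top components.*

*Proof.* If $z$ has top degree, its coaction lies in $H_{\ge0}\otimes Z$, hence in $P\otimes Z$. Keep the part whose second factor has top degree; this is a coaction of $L$. The corresponding part of (1), for $h\in L$, is the same equation over $L$. In $z_{(-1)}z'$, with $z'$ of top degree, all terms with $\deg z_{(-1)}>0$ vanish. ∎

## 3. Fibered knots and their monodromy

In this section $H$ is graded and involutory.

### 3.1. The mapping class group action

Let $F$ be an oriented surface of genus $g$ with one boundary circle, divided into arcs $I_-$ and $I_+$. A *system* is an ordered family of disjoint oriented arcs with ends on $I_-$. It is a *basis* if it cuts $F$ into a disk. A basis $\mathbf w$ presents $F$ as a collar of $I_-$ with $2g$ bands attached. The bands have cores $w_i$, and cocores $w_i^*$ with ends on $I_+$, oriented to meet the cores positively.

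For a basis $\mathbf w$ and a system $\mathbf w'$ of $n$ arcs, define $T(\mathbf w,\mathbf w'):H^{\otimes 2g}\to H^{\otimes n}$ by Kuperberg's rule. Comultiply the $i$-th input along $w_i^*$, apply $S$ at negative crossings, and multiply along each $w'_j$.

**Lemma 3.1.** *$T(\mathbf w,\mathbf w')$ depends only on isotopy classes. If $\mathbf w'$ is a basis, then $T(\mathbf w,\mathbf w'')=T(\mathbf w',\mathbf w'')\,T(\mathbf w,\mathbf w')$.*

*Proof.* A bigon contributes $S(h_{(1)})h_{(2)}$, $h_{(1)}S(h_{(2)})$, or one of these with the indices exchanged. All four equal $\epsilon(h)$, since $S^2=\mathrm{id}$.

The map $\Delta$ is multiplicative, and $S$ reverses products and coproducts. So replacing an arc by parallel copies comultiplies its output, and reversing it applies $S$. Now isotope $\mathbf w''$ into a neighborhood of $I_-\cup\mathbf w'$. ∎

Thus $\Phi(\varphi)=T(\mathbf w,\varphi^{-1}\mathbf w)$ is a degree-preserving representation of $\mathrm{Mod}(F)$ on $H^{\otimes2g}$.

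### 3.2. A trace formula

**Proposition 3.2.** *Let $H$ be finite dimensional, with two-sided cointegral and integral, and let $K$ have monodromy $\varphi$. For a suitable $\mathrm{Spin}^c$ structure, and up to a sign independent of $\phi$ and $s$,*
$$I_H^\phi(K;s)=\mathrm{str}\big((s^{\deg}\phi)^{\otimes2g}\,\Phi(\varphi)\big).\tag{4}$$

*Proof.* Write the knot complement as a mapping torus, with $R_\pm=I_\pm\times S^1$. A Heegaard surface is formed by the pages $F\times\{0\}$ and $F\times\{\frac12\}$, together with the bands $I_+\times[0,\frac12]$ and $I_-\times[\frac12,1]$. Its curves are
$$\alpha_i=\partial\big(w_i^*\times[0,\tfrac12]\big),\qquad \beta_j=\partial\big(w_j\times[\tfrac12,1]\big).$$
The arc $I_-\times\{\frac34\}$ makes this an extended diagram. Its dual is a meridian $\mu$, and the duals $x_i$ of the $\alpha_i$ lie in a page.

On $F\times\{0\}$ we see the crossings that define $\Phi(\varphi)$. On $F\times\{\frac12\}$, the curve $\beta_j$ has a single crossing, which is negative and lies on $\alpha_j$. Use these crossings as the multipoint, and take its $\mathrm{Spin}^c$ structure.

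The relators are $\mu\,\varphi^{-1}(x_j)\,\mu^{-1}x_j^{-1}$, and $\rho(x_i)=1$. So the Fox calculus rule of [LN, §4.1] applies $\rho(\mu)$ at the crossings on $F\times\{0\}$ and nothing at the others.

Let $f$ be the operator in (4), and let $\mathbf c$ and $\int$ be the cointegral and integral of $H^{\otimes2g}$. The contraction is $\pm\int f(\mathbf c_{(1)})S(\mathbf c_{(2)})$. This is $\pm\mathrm{str}f$, because $\mathbf c_{(1)}\int aS(\mathbf c_{(2)})=\pm a$ for all $a$. ∎

**Definition 3.3.** For any graded involutory $H$, we define $I_H^\phi(K;s)\in\mathbb C((s^{-1}))$ by (4), taking the supertrace degree by degree.

This is an invariant of $(Y,K)$, since the monodromy is determined up to conjugacy. The coefficient $\mathrm{top}^\phi_H(K)$ is the supertrace of $\phi^{\otimes2g}\Phi(\varphi)$ on $V^{\otimes2g}$.

### 3.3. Dehn twists

Choose the basis with bands $a_j,b_j$ whose initial $(+)$ and terminal $(-)$ feet occur in the order
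$$a_1^+,b_1^+,a_1^-,b_1^-,\ \dots,\ a_g^+,b_g^+,a_g^-,b_g^- .$$
We read the feet in the direction in which the Sweedler indices increase at an initial foot.

Each pair of bands carries a factor $U=H\otimes H$. Define two structures on $U$:
$$\begin{aligned}U_l:&\quad h\triangleright(a\otimes b)=h_{(1)}aS(h_{(3)})\otimes h_{(2)}b,&\delta_l(a\otimes b)&=a_{(1)}\otimes a_{(2)}\otimes b,\\ U_r:&\quad h\blacktriangleright(a\otimes b)=a\otimes bS(h),&\delta_r(a\otimes b)&=S(b_{(3)})S(a_{(2)})b_{(1)}\otimes a_{(1)}\otimes b_{(2)}.\end{aligned}$$
A direct check using $S^2=\mathrm{id}$ shows that these are commuting Yetter–Drinfeld structures.

The group $\mathrm{Mod}(F)$ is generated by the twists along the Lickorish curves. These are the closed cores $\mathsf a_j,\mathsf b_j$ of the bands, and curves $\mathsf c_j$ that bound pairs of pants with $\mathsf a_j$ and $\mathsf a_{j+1}$.

**Lemma 3.4.** *For twists of one fixed handedness, on the $j$-th factor $U$ we have*
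$$\Phi(\tau_{\mathsf a_j})(a\otimes b)=a_{(1)}\otimes a_{(2)}b,\qquad \Phi(\tau_{\mathsf b_j})(a\otimes b)=aS(b_{(2)})\otimes b_{(1)} .$$
*Moreover $\Phi(\tau_{\mathsf c_j})=c^2\circ\Phi(\tau_{\mathsf a_j}\tau_{\mathsf a_{j+1}})$, where $c^2$ is the double braiding of $U_r\otimes U_l$ on the factors $j$ and $j+1$.*

*Proof.* Let $J$ be one of the sets of consecutive feet listed below. Follow $\partial F$ from just before the first foot of $J$ to just after the last. Close this path by a chord of the collar that cuts off $J$.

The arcs $\mathbf w$ meet the resulting curve only on the chord, once for each foot in $J$. The twist inserts a copy of the curve at each such crossing. These copies are parallel and lie closer to $\partial F$ than the cores. For one handedness, the same for all $J$, the copy at the first foot is outermost.

As in Lemma 3.1, the tensor is therefore computed in two steps. First multiply the outermost Sweedler factors along the path, obtaining an element $h$. Then distribute $h_{(1)},h_{(2)},\dots$ among the feet of $J$. At an initial foot multiply on the left by $h_{(i)}$, and at a terminal foot multiply on the right by $S(h_{(i)})$.

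- The sets $(a_j^+,b_j^+,a_j^-)$ and $(b_j^-)$ both give $\mathsf a_j$. The operators are $\theta_{U_l}$ and $\theta_{U_r}$, and both simplify to the first formula.
- The set $(b_j^+,a_j^-,b_j^-)$ gives $\mathsf b_j$, with operator $aS(b_{(2)})\otimes b_{(1)}b_{(4)}S(b_{(3)})$. This is the second formula.
- The set $(b_j^-,a_{j+1}^+,b_{j+1}^+,a_{j+1}^-)$ gives $\mathsf c_j$, with operator $\theta_{U_r\otimes U_l}=c^2\circ(\theta_{U_r}\otimes\theta_{U_l})$. ∎

## 4. The leading coefficient

### 4.1. Hennings invariants of open books

Let $D$ be a ribbon double as in §2.2, and give $K$ the page framing. Present $Y$ by surgery on a link in $S^3$ disjoint from $K$. Cut $K$ open, take the universal $D$-invariant, and apply $\lambda$ to the surgery components. Since $\lambda(v^{\pm1})\doteq1$, the result is, up to a root of unity, the Hennings invariant $\mathrm{Hen}_D(Y,K)$. It lies in the center of $D$, and its counit is $\mathrm{Hen}_D(Y)$. As $D$ is factorizable, there is a unique $W_K\in D^*$ with
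$$(\mathrm{id}\otimes W_K)(Q)=\mathrm{Hen}_D(Y,K).$$
We may also add a link $C\subset Y\setminus K$ colored by a one dimensional module $E$, of order $d$.

**Lemma 4.1.** *Up to a root of unity, the result depends only on the class of $C$ in $H_1(Y\setminus K;\mathbb Z/d)$.*

*Proof.* Changing a crossing of $C$ with another component inserts the central element $z_E^{\pm1}$ on that component. Changing a self-crossing or a framing of $C$, or adding a split unknot to it, contributes a root of unity. So only the linking numbers of $C$ with the other components matter, and only modulo $d$. Sliding $C$ over surgery components does not change the invariant, and imposes the relations of $H_1(Y\setminus K)$. ∎

We define $W_K^E$ by taking $C$ dual to $e(K)$, with zero algebraic intersection with the page.

The Kerler–Lyubashenko functor [KL, Ly] gives a projective representation $\varrho$ of $\mathrm{Mod}(F)$ on $D^{\otimes g}$, commuting with the adjoint action. On the factors concerned it is given by [DM, Proposition 4.2]:
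$$\varrho(\tau_{\mathsf a})x=v^{-1}x,\qquad\varrho(\tau_{\mathsf b})x=x_{(1)}\lambda(vx_{(2)}),\qquad\varrho(\tau_{\mathsf c})(x\otimes x')=xS(v^{-1}_{(1)})\otimes v^{-1}_{(2)}x'.\tag{5}$$
The middle expression equals $\lambda(v_{(2)}x)S(v_{(1)})$, because $\lambda$ is a left integral. With these normalizations, $\varrho$ is a representation up to roots of unity. Our orientation convention is that the twists of (5) are those of Lemma 3.4.

**Lemma 4.2.** *If $K$ has monodromy $\varphi$, then $W_K$ is a root of unity times the functional $y\mapsto\mathrm{tr}\big(\varrho(\varphi)\,\mathrm{ad}(\mathbf gy)\big)$. The same holds when colored loops are inserted in the pages on both sides of the equation.*

*Proof.* In the construction of the functor, the mapping cylinder of $\varphi$ is presented by a tangle in $D^2\times[0,1]$. This tangle has $g$ arcs at each end, together with closed surgery components. Cobordisms are glued by stacking tangles and doing surgery on the circles so formed.

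The same rule glues the cylinder to itself. Hence the closure of the tangle in $D^2\times S^1\subset S^3$ is a surgery presentation of $Y$, in which $K$ is the $0$-framed axis.

The operator of the tangle is obtained from its universal invariant by joining the input to the arcs at one end and applying $\lambda$. So applying $\lambda$ to the circles formed by the closure amounts to taking the categorical trace $\mathrm{tr}(\,\cdot\;\mathrm{ad}\,\mathbf g)$ on $D^{\otimes g}$. The axis encircles all $2g$ strands. Writing $Q=Q_1\otimes Q_2$, it therefore receives $Q_1$, while $Q_2$ acts on $D^{\otimes g}$ by the adjoint action. Thus
$$\mathrm{Hen}_D(Y,K)\doteq Q_1\,\mathrm{tr}\big(\varrho(\varphi)\,\mathrm{ad}(\mathbf gQ_2)\big).$$
Colored loops do not affect the argument. ∎

### 4.2. Comparison of the two representations

Let $H$ be admissible and involutory, with $L$ purely even and $D$ ribbon. By Lemma 2.3(4), $\zeta=\kappa\mathbf g^{-1}$ is a central group-like. A graded automorphism $\phi$ preserves $L$ and the lines $\mathbb CX$ and $\mathbb C\Lambda$. Let $r(\phi)$ be the scalar by which $\phi\otimes\phi$ acts on $\Lambda X\otimes X$.

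**Proposition 4.3.** *There is an isomorphism $D^{\otimes g}\cong V^{\otimes2g}$ under which*
$$\Phi(\tau_{\mathsf a})\doteq\zeta\,\varrho(\tau_{\mathsf a}),\qquad\Phi(\tau_{\mathsf b})x=x_{(1)}\lambda(v\zeta x_{(2)}),\qquad\Phi(\tau_{\mathsf c})\doteq(\zeta\otimes\zeta^{-1})\,\varrho(\tau_{\mathsf c}).$$
*If $\phi|_L=\mathrm{Ad}\,k$ for a group-like $k\in D$, then $\phi^{\otimes 2g}$ corresponds to $r(\phi)^g\,\mathrm{ad}(k)$.*

*Proof.* Write $[a,b]=aX\otimes bX$ for $a,b\in L$. Since $L$ is even, no signs occur. By Lemma 2.4, $V\otimes V$ has two commuting $D$-module structures $\triangleright$ and $\blacktriangleright$. Lemmas 2.3 and 3.4 give, for $h\in L$ and $f\in L^\vee$,
$$h\triangleright[a,b]=[h_{(1)}a\,\sigma S(h_{(3)}),\,h_{(2)}b],\qquad f\triangleright[a,b]=[f(a_{(1)})a_{(2)},\,b],$$
$$\Phi(\tau_{\mathsf a})[a,b]=[a_{(1)},\,a_{(2)}p^{-1}b],\qquad \Phi(\tau_{\mathsf b})[a,b]=[a\,\sigma(pS(b_{(2)})),\,b_{(1)}].\tag{6}$$

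*Step 1: the bimodule.* Put $\nu=\alpha\sigma S=(\alpha\chi)^{-1}$ and $\eta=\alpha\chi^2$. Define $\Xi(x)=x\triangleright[\Lambda,1]$. Then
$$\Xi(fh)=[f(\Lambda_{(1)})\Lambda_{(2)},\ h_{(1)}\nu(h_{(2)})],$$
so $\Xi:D\to V\otimes V$ is bijective.

Since the two structures commute, $y\blacktriangleright\Xi(x)=\Xi(x\,\omega(y))$ for an algebra antihomomorphism $\omega$. By Lemma 2.3 and the last identity in (2),
$$h\blacktriangleright[\Lambda,1]=[\Lambda,\sigma S(h)],$$
$$f\blacktriangleright[\Lambda,1]=f(p^2S\Lambda_{(2)})[\Lambda_{(1)},1]=f(p^2\ell_0S^{-1}\Lambda_{(1)})[\Lambda_{(2)},1].$$
Hence $\omega(y)=\psi(y_{(1)})S(y_{(2)})$, where $\psi=\epsilon\omega$ is the character of $D$ with $\psi(h)=\eta^{-1}(h)$ and $\psi(f)=f(p^2\ell_0)$. Note that
$$z_\psi=\eta^{-1}p^2\ell_0=\kappa^{-2}\mathbf g^2=\zeta^{-2}.$$

*Step 2: the twist along $\mathsf a$.* The element $u^{-1}$ acts on a module by $z\mapsto S^{-2}(z_{(-1)})z_{(0)}$. Therefore
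$$u^{-1}\triangleright[a,b]=[S^{-2}(a_{(1)}),\ S^{-2}(a_{(2)})\chi^{-1}(a_{(3)})\,b].$$
We have $p^{-1}\triangleright[a,b]=\chi(p)[p^{-1}ap,\,p^{-1}b]$. By Lemma 2.3(4), $p^{-1}S^{-2}(a)p=\chi^{-1}(a_{(1)})a_{(2)}\chi(a_{(3)})$. Applying $p^{-1}$ and then $\chi$, we get
$$\kappa u^{-1}\triangleright[a,b]=\chi(p)\,[a_{(1)},\,a_{(2)}p^{-1}b].$$
So $\Phi(\tau_{\mathsf a})$ is multiplication by $\chi(p)^{-1}\zeta v^{-1}$.

*Step 3: the twist along $\mathsf c$.* We have $(\Delta\otimes\mathrm{id})Q=R_{32}R_{31}R_{13}R_{23}$. Applying $\psi$ to the first factor gives $Q(1\otimes z_\psi)$. So the double braiding of Lemma 3.4 becomes
$$x\otimes x'\mapsto xS(Q_1)\otimes Q_2\,\zeta^{-2}x'.$$
Together with Step 2 and $\Delta(v^{-1})=Q(v^{-1}\otimes v^{-1})$, this gives the stated formula.

*Step 4: the twist along $\mathsf b$.* By the second identity in (2),
$$f(\Lambda_{(1)})\Lambda_{(2)}\,\sigma(pS(b))=f_{(1)}(\Lambda_{(1)})\Lambda_{(2)}\cdot\nu(b_{(1)}p^{-1})\,f_{(2)}(b_{(2)}p^{-1}).$$
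Substituting in (6) gives
$$\Phi(\tau_{\mathsf b})\Xi(fh)=\Xi(f_{(1)}h_{(1)})\;f_{(2)}(h_{(2)}p^{-1})\,\nu(h_{(3)}p^{-1}).$$
The commutation rule for characters shows that $\mathrm{ev}(fh\nu)=f(h_{(1)})\nu(h_{(2)})$. Hence $\Phi(\tau_{\mathsf b})\Xi(x)=\Xi(x_{(1)})\,\mathrm{ev}(x_{(2)}p^{-1}\nu)$. Since $\eta p^{-1}\nu=\kappa$, equation (3) yields
$$\Phi(\tau_{\mathsf b})\,\Xi(x\eta)=\Xi(x_{(1)}\eta)\,\lambda(v\zeta x_{(2)}).$$

*Step 5: the isomorphism.* On the $j$-th factor use $\Xi_j(x)=\Xi(\eta^{1-j}x\eta^j)$. Step 2 is unaffected, since $\zeta v^{-1}$ is central. Step 4 gives the stated formula, because that formula commutes with $\mathrm{Ad}\,\eta$.

The operator in Step 3 commutes with left multiplication on $x$ and with right multiplication on $x'$. It also commutes with $x\otimes x'\mapsto x\eta^j\otimes\eta^{-j}x'$, because $Q$ commutes with $\Delta(\eta)$. So Step 3 is unaffected.

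Finally, if $\phi|_L=\mathrm{Ad}\,k$, then $(\phi\otimes\phi)\Xi(x)=r(\phi)\,\Xi(kxk^{-1})$. Moreover $k$ commutes with $\eta$, since $\phi$ preserves $\alpha$ and $\chi$. ∎

### 4.3. Proof of Theorem 1(b)

The proof applies to every admissible involutory $H$ with $L$ purely even and $D$ ribbon. Let $E$ be the one dimensional module with $z_E=\zeta$. We first interpret the factors $\zeta$ in Proposition 4.3 as $E$-colored loops.

- Orient $\mathsf a_j$ so that its $E$-colored copy acts by $\zeta$ on the $j$-th factor.
- Orient $\mathsf c_j$ so that $[\mathsf c_j]=[\mathsf a_j]-[\mathsf a_{j+1}]$. Its copy acts by $\zeta\otimes\zeta^{-1}$.
- Replacing $\lambda(v\,\cdot)$ by $\lambda(v\zeta\,\cdot)$ adds an $E$-colored meridian to the surgery curve that produces $\tau_{\mathsf b_j}$. After the surgery this meridian is isotopic to $\mathsf b_j$, and we orient $\mathsf b_j$ accordingly.

Thus, for each Lickorish curve $\mathsf x$, the operator $\Phi(\tau_{\mathsf x})$ is a root of unity times $\varrho(\tau_{\mathsf x})$ composed with an $E$-colored copy of $\mathsf x$.

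Write $\varphi=\prod\tau_{\mathsf x_i}^{\epsilon_i}$ with $\epsilon_i=\pm1$. Let $C$ consist of the curves $\epsilon_i\mathsf x_i$, placed in the corresponding pages. The space $V^{\otimes2g}$ is even, so its supertrace is the trace. By Lemma 4.2, the stated formula holds with $C$ as the colored link, and with $\xi$ independent of $\phi$.

It remains to compute the class of $C$. The winding numbers $w$ of a nonvanishing vector field on $F$ can be prescribed freely on the curves $\mathsf a_j$ and $\mathsf b_j$. The Poincaré–Hopf theorem for the pairs of pants gives
$$w(\mathsf c_j)=w(\mathsf a_j)-w(\mathsf a_{j+1})+\varepsilon,$$
with a sign $\varepsilon$ independent of $j$. So there is a vector field for which all Lickorish curves have winding number $\varepsilon$.

A twist along $\mathsf x$ changes this field by the class dual to $w(\mathsf x)[\mathsf x]$, up to a universal sign. Interpolating across each twist, we obtain a section of the tangent planes to the pages whose zero set is homologous to $\pm C$. It extends over a neighborhood of $K$, with zeros along a multiple of the null-homologous curve $K$.

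So $C$ is dual to $\pm e(K)$, with a universal sign, and it has zero intersection with the page. Replace $E$ by its dual if that sign is negative. Lemma 4.1 finishes the proof. For the last assertion of the theorem, take $k=\mathbf g$. ∎

## 5. Going beyond Reidemeister torsion

The finite dimensional examples rest on the following observation.

**Lemma 5.1.** *Let $H=B\#\mathbb C\Gamma$, where $\Gamma$ is a finite abelian group and $B$ is a finite dimensional connected $\mathbb N$-graded braided Hopf superalgebra. Suppose that $B$ is generated by elements $x_i$ with $\Delta x_i=x_i\otimes1+\ell_i\otimes x_i$ and $\ell_ix_i=x_i\ell_i$. Suppose also that the top component of $B$ is spanned by an element $b$ that commutes with $\Gamma$ and has trivial $\Gamma$-degree. Then $H$ is involutory, with two-sided cointegral and integral.*

*Proof.* The algebra map $S^2$ fixes $\Gamma$, and $S^2(x_i)=\ell_i^{-1}x_i\ell_i=x_i$. The element $\sum_{\ell\in\Gamma}\ell b$ is a two-sided cointegral. For $\ell\in\Gamma$, the coproduct of $\ell b$ is $\ell b\otimes\ell+\ell\otimes\ell b$ plus terms with neither factor in the top degree. So the coefficient of $b$ is a two-sided integral. ∎

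### 5.1. Proof of Theorem 2

Omit the relation $z^N=0$ for a moment. The other relations are compatible with $\Delta$. The element $z$ commutes with $x$ and $y$, satisfies $\ell z=qz\ell$, and has coproduct
$$\Delta z=z\otimes1+\ell\otimes z+(1-q)\,y\ell\otimes x .$$
Call the three terms $A_1,A_2,A_3$. Then $A_jA_i=qA_iA_j$ for $i<j$, and $A_3^2=0$. By the $q$-binomial theorem, $z^N$ is primitive. So $H_N$ is a Hopf superalgebra, with basis
$$\ell^iz^jy^ax^b\qquad(0\le i,j<N,\quad a,b\in\{0,1\}).$$
Lemma 5.1 applies, with top element $z^{N-1}yx$.

The formula for $\Delta z$ shows that $\ell,z\in L$ and $\Delta_Lz=z\otimes1+\ell\otimes z$. The top component of $H_N$ has dimension $N^2$, so $L$ is the Taft algebra generated by $\ell$ and $z$. We have
$$X=y,\qquad p=1,\qquad\chi(\ell)=q^{-1},\qquad S^2(z)=q^{-1}z,\qquad r(\phi_t)=t^{N-1}.$$
The double $D$ is ribbon since $N$ is odd, and its one dimensional modules have order dividing $N$.

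(a) The automorphism $\phi_{q^{-1}}$ restricts to $S_L^2$. So Theorem 1 gives $P_K(q^{-1})\doteq\mathrm{Hen}_D(Y)$.

The group-like $\ell\chi$ is central, and the quotient of $D$ by $\ell\chi-1$ is the small quantum group $u_q(\mathfrak{sl}_2)$. The one dimensional module $E_1$ with $z_{E_1}=\ell\chi$ centralizes the modules of this quotient, and $E_1(\ell\chi)=q^{-2}$ has order $N$. Hence the ribbon category of $D$-modules is the product of $\mathrm{Rep}\,u_q(\mathfrak{sl}_2)$ and a pointed modular category on $\mathbb Z/N$; compare [CK].

The invariant of the first factor is $h(Y)\,\mathrm{WRT}_q^{SO(3)}(Y)$ by [CKS]. The invariant of the second is a normalized quadratic Gauss sum. For odd $N$ it is a root of unity times $|H^1(Y;\mathbb Z/N)|^{1/2}$ [MOO].

(b) Let $Z$ be the $n$-dimensional Weyl module, regarded as a $D$-module. It is graded, with $z$ raising the degree by one. Its lowest vector $z_0$ has coaction $\ell'\otimes z_0$, and $\ell$ acts on $z_0$ through a character $\beta$ of $L$. Conjugation by $\beta\ell'$ multiplies $z$ by $q^{1-n}$.

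Since $Q=\sum e_je^i\otimes e^je_i$, the coefficient of $z_0$ in $(\mathrm{id}\otimes W_K)(Q)z_0$ is $W_K(\beta\ell')$. For $Y=S^3$, the universal invariant of $K$ acts on $Z$ by $J_n(K;q)$.

Conjugation by $k=\mathbf g\beta\ell'$ agrees on $L$ with $\phi_t$ for $t=q^{-n}$, and $r(\phi_t)=t^{-1}$. So Theorem 1 gives $q^{-ng}P_K(q^{-n})=\xi J_n(K;q)$, with $\xi$ independent of $n$. Divide by the case $n=1$. ∎

**Example 5.2.** A trefoil has monodromy $\tau_{\mathsf a}\tau_{\mathsf b}$. By (6), this acts by $[a,b]\mapsto[a_{(1)}\sigma S(b),\,a_{(2)}]$. Only the basis elements $a=z^j$ contribute to the trace, and the $q$-binomial theorem gives
$$P_K(t)=\sum_{j=0}^{N-1}t^j(1-qt)(1-q^2t)\cdots(1-q^jt).$$
Theorem 2(b) then returns the familiar formula for the colored Jones polynomials of the trefoil.

### 5.2. Proof of Theorem 3(a)

Consider the following Lie superalgebras, with the indicated simple roots.

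- For $\mathfrak g=\mathfrak{sl}_n$, take $\mathfrak{sl}(n|n-1)$ with $\epsilon_1-\delta_1,\ \delta_1-\epsilon_2,\ \dots,\ \delta_{n-1}-\epsilon_n$.
- Otherwise take $\mathfrak{osp}(2n|2n)$ with $\delta_1-\epsilon_1,\ \epsilon_1-\delta_2,\ \dots,\ \delta_n-\epsilon_n,\ \delta_n+\epsilon_n$.

All these simple roots $\alpha_i$ are odd and isotropic. The invariant form on the root lattice $\mathcal Q$ is nondegenerate. We normalize it so that the short roots of $\mathfrak g$ have square length $2$.

Let $\Gamma=\mathcal Q/N\mathcal Q$. Let $B$ be the Nichols superalgebra on odd generators $x_i$ of $\Gamma$-degree $\alpha_i$, on which $\ell\in\Gamma$ acts by $q^{(\ell,\alpha_i)}$. It has a PBW basis indexed by the positive roots, with exponents less than $2$ for odd roots and less than $N$ for even roots [AAY, AA]. Its top weight is therefore
$$N\sum_{\beta>0\ \mathrm{even}}\beta\;-\;2\rho_W,\qquad\text{where }\ 2\rho_W=\sum_{\beta>0\ \mathrm{even}}\beta-\sum_{\beta>0\ \mathrm{odd}}\beta .$$
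Since $(2\rho_W,\alpha_i)=(\alpha_i,\alpha_i)=0$ for all $i$, we have $\rho_W=0$. So Lemma 5.1 applies to $H=B\#\mathbb C\Gamma$.

Grade $H$ by the functional with $\deg\epsilon_j=0$ and $\deg\delta_j=j$. For $\mathfrak{sp}_{2n}$, exchange the roles of $\epsilon$ and $\delta$ in this definition. The roots of degree zero are then exactly those of $\mathfrak g$.

The top component $V$ is spanned over $\mathbb C\Gamma$ by the PBW monomials in which roots of positive degree have maximal exponent and roots of negative degree do not occur. Both $L$ and $X$ are homogeneous for the $\mathcal Q$-grading, and $V=LX$. Hence $L$ is purely even, and $L=B'\#\mathbb C\Gamma$, where $B'$ has Hilbert series
$$\prod_{\beta}\frac{1-t^{N\beta}}{1-t^\beta},$$
the product being over the positive roots of $\mathfrak g$.

The components of $B'$ at the simple roots of $\mathfrak g$ are primitive, for degree reasons. The subalgebra they generate surjects onto their Nichols algebra, which is $u_q(\mathfrak n)$. Comparing dimensions gives $B'=u_q(\mathfrak n)$.

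The form on the root lattice of $\mathfrak g$ is nondegenerate modulo $N$, so it splits off from $\Gamma$ orthogonally. Thus $L\cong u_q(\mathfrak b)\otimes\mathbb C\Gamma'$ for an abelian group $\Gamma'$. This has odd dimension, so $D$ is ribbon.

Finally, conjugation by a group-like of $D$ fixes $\Gamma$ and rescales the simple root vectors of $\mathfrak g$. It extends to $H$, since every character of the root lattice of $\mathfrak g$ extends to $\mathcal Q$. ∎

### 5.3. Proof of Theorem 3(b)

Let $S^2=\mathrm{Ad}\,\ell$ on $L$. Let $C$ be the Hopf superalgebra obtained from $L$ by adjoining an odd element $x$, subject only to
$$x^2=0,\qquad \ell x=x\ell,\qquad\text{with}\quad\Delta x=x\otimes1+\ell\otimes x .$$
Grade $C$ by $\deg x=-1$. Then $C_0=L$, and each component is finite dimensional.

There is an odd derivation $d$ of $C$ with $d(L)=0$ and $dx=\ell-1$. It is also a coderivation, and $d^2=0$. So we can adjoin an odd primitive element $y$ of degree $1$, with $y^2=0$ and $[y,\cdot\,]=d$. This gives a graded Hopf superalgebra $A=C\oplus Cy$, in which
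$$xy+yx=\ell-1,\qquad S^2=\mathrm{Ad}\,\ell .$$

Put $J=1+y\otimes x$. Both $(J\otimes1)(\Delta\otimes\mathrm{id})(J)$ and $(1\otimes J)(\mathrm{id}\otimes\Delta)(J)$ equal
$$1+y\otimes x\otimes1+1\otimes y\otimes x+y\otimes(1+xy)\otimes x .$$
So $J$ is a Drinfeld twist of degree zero. Let $H$ be the algebra $A$ with coproduct $\Delta_H=J\Delta(\cdot)J^{-1}$.

The antipode of $H$ is $\mathrm{Ad}(w)\circ S$, where $w=1+yS(x)=\ell^{-1}(1+xy)$. Since $S(w)=1+xy$, we get
$$S_H^2=\mathrm{Ad}\big(wS(w)^{-1}\big)\circ S^2=\mathrm{Ad}(\ell^{-1})\circ S^2=\mathrm{id}.$$
So $H$ is involutory.

We have $H_1=Ly$ and $H_0=L\oplus C_{-1}y$. For $a\in L$,
$$\Delta_H(a)=a_{(1)}\otimes a_{(2)}+ya_{(1)}\otimes[x,a_{(2)}],\qquad\Delta_H(y)=1\otimes y+y\otimes\ell .$$
Thus the leading Hopf algebra contains $L$, with its original coproduct.

It contains nothing more. For $0\neq b\in C_{-1}$, the twist does not affect the bidegree $(-1,1)$ part of $\Delta(by)$, because $xH$ and $Hx$ lie in degrees $\le0$. That part is $\Delta(b)_{(-1,0)}(1\otimes y)$, which is nonzero.

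The coinvariants of $V=Ly$ are the multiples of $y$. Hence $H$ is admissible, and §4.3 applies when $D(L)$ is ribbon. Conjugation by a group-like of $D(L)$ fixes $\ell$, so it extends to an automorphism of $H$ fixing $x$ and $y$. ∎
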